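\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\LVar}{LV}
\DeclareMathOperator{\LCJ}{LCJ}
\DeclareMathOperator{\dist}{dist}
\newcommand{\LCJs}{\mathcal{LCJ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Leaves}{\mathcal{L}}
\newcommand{\Laakso}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{Elementary estimates for catching jumps with Lipschitz functions}
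\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Stolyarov and A.~Tyulenev used concentration of measure to show that
Lipschitz functions may see only a fraction $O(\sqrt{\log d/d})$ of the
variation of a discontinuous $\R^d$-valued map. We prove the bound
$1/\sqrt d$ by applying the fundamental theorem of calculus to jumps between
opposite faces of a cube. We also give short self-contained proofs of their
other results, which concern Banach spaces, uniformly disconnected spaces,
the Laakso space, and trees.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of L.~Ambrosio~\cite{Ambrosio}, maps of bounded variation with
values in a metric space have been studied through their compositions with
real-valued Lipschitz functions. Let $\X=(\X,\rho)$ be a metric space with at
least two points. The \emph{variation} and the \emph{Lipschitz variation} of a
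map $\gamma\colon[0,1]\to\X$ are
\begin{equation}
\Var_\gamma=\sup_{0=t_0<\dots<t_n=1}\ \sum_{i=1}^n
\rho\big(\gamma(t_{i-1}),\gamma(t_i)\big),
\qquad
\LVar_\gamma=\sup_f\Var_{f\circ\gamma},
\end{equation}
where $f$ runs over the $1$-Lipschitz functions $\X\to\R$. R.~Oleinik and
A.~Tyulenev~\cite{OT} proved that the two quantities coincide for continuous
$\gamma$; see also the independent work of V.~Bakhtin~\cite{Bakhtin}.
D.~Stolyarov and A.~Tyulenev~\cite{ST} discovered that they may be far apart
when $\gamma$ has jumps, and introduced the following notions.

\begin{Def}
The space $\X$ belongs to the class $\LCJs$ (\emph{Lipschitz functions catch
jumps}) if $\LVar_\gamma<\infty$ implies $\Var_\gamma<\infty$ for every
$\gamma\colon[0,1]\to\X$. The associated constant is
\begin{equation}\label{LCJdef}
\LCJ(\X)=\inf\Big\{\frac{\LVar_\gamma}{\Var_\gamma}\ \Big|\
0<\Var_\gamma<\infty\Big\}.
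\end{equation}
\end{Def}

The first main result of~\cite{ST}, Theorem~1.3 there, is the estimate
$\LCJ(\R^d)\leq Cd^{-1/2}(\log d)^{1/2}$ for the Euclidean space. Our principal
aim is to give a calculus proof of it. The proof loses no logarithm.

\begin{Th}\label{Euclid}
The inequality $\LCJ(\R^d)\leq d^{-1/2}$ holds for all $d>1$.
\end{Th}

\begin{Cor}\label{Banach}
If $\X$ is an infinite dimensional Banach space, then $\LCJ(\X)=0$ and
$\X\notin\LCJs$.
\end{Cor}

We also reprove the remaining results of~\cite{ST}, Theorems~1.5--1.7 there.
The spaces involved are defined in Section~\ref{S2}.

\begin{Th}\label{Ultra}
If $\X$ is uniformly disconnected with constant $c$, then $\LCJ(\X)\geq c/8$.
\end{Th}

\begin{Th}\label{LaaksoTh}
The Laakso space $\Laakso$ does not belong to $\LCJs$.
\end{Th}

\begin{Th}\label{Tree}
The dyadic tree $\TT$ of depth $N\geq2$ satisfies
\begin{equation}\label{TreeBound}
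\LCJ(\TT)\leq 4\lfloor\log_2N\rfloor^{-1/2},
\end{equation}
whereas its set of leaves $\Leaves$ satisfies
\begin{equation}\label{LeavesBound}
\LCJ(\Leaves)\geq 1/8.
\end{equation}
\end{Th}

Let us compare the proof of Theorem~\ref{Euclid} with the earlier ones.
In~\cite{ST}, $\LCJ$ is first expressed through measures on $\X\times\X$, and
then L\'evy's concentration inequality is applied to antipodal points of the
sphere; the corollary is deduced from Dvoretzky's theorem. The bound without the
logarithm is not new either. By Lemma~\ref{Lists} below, $1/\LCJ(\X)$ is the
Lipschitz $1$-summing norm of the identity of $\X$ in the sense of J.~Farmer and
W.~Johnson~\cite{FJ}; see~\cite{PT} for recent work on these norms. Theorem~2
of~\cite{FJ} identifies the Lipschitz and the classical summing norms of a linear
operator. Together with~\cite{Gordon}, it gives the exact value of
$\LCJ(\R^d)$, which is asymptotic to $\sqrt{2/(\pi d)}$. That theorem is proved
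by constructing a nonlinear Pietsch factorization and differentiating it. A dual
problem for finite Euclidean sets was studied by J.~Matou\v sek and
Yu.~Rabinovich~\cite{MR}.

Our proof uses no concentration or Poincar\'e inequality, no duality, and no
factorization. Jumps across a cube in the $j$-th direction are controlled by the
integral of $|\partial_jf|$, and $\sum_j|\partial_jf|\leq\sqrt d$ at each point.
This is the classical length--area method (see Chapter~4 of~\cite{Ahlfors}). It
shares with~\cite{FJ} the idea of passing from a Lipschitz function to its
derivative.

For Theorems~\ref{Ultra}--\ref{Tree} the underlying ideas, random signs and
orthogonality along paired paths, are those of~\cite{ST}. What we remove is the
apparatus. In Theorem~\ref{Ultra}, a finite sum replaces the random series, and
no ultrametrization is needed. In Theorem~\ref{LaaksoTh}
and~\eqref{TreeBound}, one application of the Cauchy--Schwarz inequality to Haar
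vectors replaces the filtrations, martingales, and weighted measures, and each
example reduces to naming a permutation of paths. Another route to upper bounds
for these two examples is to extract a random Lipschitz function by duality
\cite{FJ,Stolyarov}, view it as an embedding into $L_2$, and apply the distortion
estimates of~\cite{Bourgain,Kloeckner,LP}. We need neither the duality nor those
estimates. Forking paths are also the basis of Markov convexity~\cite{LNP,MN},
and Haar functions were used on diamond graphs in~\cite{DKO}.

Section~\ref{S2} contains the definitions and two reductions.
Theorem~\ref{Euclid} and its corollary are proved in Section~\ref{S3},
Theorem~\ref{LaaksoTh} and~\eqref{TreeBound} in Section~\ref{S4}, and
Theorem~\ref{Ultra} and~\eqref{LeavesBound} in Section~\ref{S5}. The proof of
Theorem~\ref{Euclid} depends on Lemma~\ref{Lists} only. None of the cited
results is used in the proofs.

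\section{Preliminaries and notation}\label{S2}

\subsection{Metric spaces}
We write $B_r(x)$ for the closed ball. As in~\cite{DS}, $\X$ is \emph{uniformly
disconnected with constant} $c>0$ if for all $x\in\X$ and $r>0$ some closed set
$A$ satisfies
\begin{equation}\label{UD}
B_{cr}(x)\subset A\subset B_r(x),\qquad \dist(A,\X\setminus A)\geq cr.
\end{equation}
The \emph{dyadic tree} of depth $N$ consists of the binary words of length at
most $N$. Each word is adjacent to its one-letter extensions, and the metric is
the graph metric. The \emph{leaves} are the words of length $N$, with the induced
metric.

Multiplying the metric by a positive constant does not change $\LCJ(\X)$. Also,
$\LCJ(\X)\leq\LCJ(\mathcal Y)$ for $\mathcal Y\subset\X$, since restrictions of
$1$-Lipschitz functions are $1$-Lipschitz.

\subsection{Lists of jumps}
A \emph{list of jumps} is a finite sequence $J$ of pairs $(x_i,y_i)$ of points
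of $\X$; repetitions are allowed. Put
\begin{equation}
\Var(J)=\sum_i\rho(x_i,y_i),\qquad \LVar(J)=\sup_f\sum_i|f(x_i)-f(y_i)|,
\end{equation}
where $f$ again runs over the $1$-Lipschitz functions. A \emph{loop at}
$o\in\X$ is a map $\gamma\colon[0,1]\to\X$, not necessarily continuous, with
$\gamma(0)=\gamma(1)=o$. The next lemma and its proof are essentially those of
Lemma~3.2 in~\cite{ST}.

\begin{Lm}\label{Lists}
We have $\LCJ(\X)=\inf\{\LVar(J)/\Var(J)\mid\Var(J)>0\}$. Moreover, for any
$o\in\X$, the infimum in~\eqref{LCJdef} may be taken over loops at $o$.
\end{Lm}

\begin{proof}
Given $J$ and a positive integer $K$, let $\gamma$ be a piecewise constant loop
that, for each $i$ in turn, jumps from $o$ to $x_i$, makes $K$ round trips
$x_i\to y_i\to x_i$, and returns to $o$. With $C=2\sum_i\rho(o,x_i)$,
\[
\frac{\LVar_\gamma}{\Var_\gamma}\leq\frac{2K\LVar(J)+C}{2K\Var(J)+C}
\longrightarrow\frac{\LVar(J)}{\Var(J)},\qquad K\to\infty.
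\]
Conversely, a map $\gamma$ and a partition of $[0,1]$ give the list $J$ of pairs
$(\gamma(t_{i-1}),\gamma(t_i))$. Here $\LVar(J)\leq\LVar_\gamma$, and $\Var(J)$
can be made arbitrarily close to $\Var_\gamma$.
\end{proof}

The second lemma produces a single map of infinite variation. A
\emph{contracting similarity} is a map $S\colon\X\to\X$ that multiplies all
distances by the same number $q\in(0,1)$.

\begin{Lm}\label{Similar}
If $\LCJ(\X)=0$ and $\X$ has a contracting similarity $S$ with a fixed point
$o$, then $\X\notin\LCJs$.
\end{Lm}

\begin{proof}
For each $n\geq1$, take a loop $\beta_n$ at $o$ with
$\LVar_{\beta_n}\leq2^{-n}\Var_{\beta_n}$ and $0<\Var_{\beta_n}<\infty$. These
conditions survive composing the loop with $S$, because $f\circ S$ is
$q$-Lipschitz whenever $f$ is $1$-Lipschitz. They also survive traversing the
loop several times. Shrinking first and repeating afterwards, we achieve
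$1\leq\Var_{\beta_n}\leq2$. Let $\gamma$ run through $\beta_n$ on
$[2^{-n},2^{1-n}]$, and put $\gamma(0)=o$. Since $\gamma(2^{-n})=\gamma(0)$ for
all $n$, we have $\Var_\gamma=\sum_n\Var_{\beta_n}=\infty$ and
$\LVar_\gamma\leq\sum_n\LVar_{\beta_n}\leq2$.
\end{proof}

\subsection{Laakso space}\label{sLaakso}
We use the same space as~\cite{ST}, namely the version of Laakso's
construction~\cite{Laakso} given in~\cite{LP}. The graph $G_0$ is one oriented
edge from $o$ to $o'$. To obtain $G_{k+1}$ from $G_k$, replace each edge $AD$
with the six oriented edges
\begin{equation}\label{Gadget}
AB,\qquad BP^+,\quad P^+C,\qquad BP^-,\quad P^-C,\qquad CD,
\end{equation}
where $B,P^+,P^-,C$ are new vertices. Let $X_k$ be the vertex set of $G_k$, with
$4^{-k}$ times the metric of the unoriented graph. The inclusions
$X_k\subset X_{k+1}$ are isometric. The \emph{Laakso space} $\Laakso$ is the
completion of $\bigcup_kX_k$, that is, the Gromov--Hausdorff limit of the $X_k$.

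Note that $G_{k+s}$ is $G_k$ with every edge replaced by a copy of $G_s$. For
$k=1$, the copy containing $o$ meets the rest of the graph in a single vertex.
Hence the identification of $G_s$ with this copy is a map $X_s\to X_{s+1}$ that
fixes $o$ and divides distances by $4$. These maps extend one another and define
a contracting similarity of $\Laakso$ that fixes $o$.

\section{What do jumps across a cube give?}\label{S3}

\begin{proof}[Proof of Theorem~\ref{Euclid}]
Let $Q=[0,R]^d$, where $R$ is a large integer. Let $J$ consist of the jumps
\[
(x,\,x+Re_j),\qquad j=1,\dots,d,\quad x\in\{0,\dots,R-1\}^d,\quad x_j=0.
\]
There are $dR^{d-1}$ of them, so $\Var(J)=dR^d$.

Let $f$ be $1$-Lipschitz. In estimating $\LVar(J)$ we may assume that $f$ is
smooth, since its mollifications are $1$-Lipschitz and converge to it. Fix a jump
$(x,x+Re_j)$. For every $y$ in the unit cell
$F=\{y\in x+[0,1]^d\mid y_j=0\}$ we have $|x-y|\leq\sqrt d$, and therefore
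\[
|f(x+Re_j)-f(x)|\leq2\sqrt d+\int_0^R|\partial_jf(y+te_j)|\,dt.
\]
Average over $y\in F$ and sum over all jumps. For each $j$ the columns
$F+[0,R]e_j$ tile $Q$, and $\sum_j|\partial_jf|\leq\sqrt d\,|\nabla f|\leq\sqrt d$.
Thus,
\begin{equation}\label{Cube}
\sum_J|f(x+Re_j)-f(x)|\leq2d^{3/2}R^{d-1}+\int_Q\sum_{j=1}^d|\partial_jf|
\leq2d^{3/2}R^{d-1}+\sqrt d\,R^d.
\end{equation}
By Lemma~\ref{Lists}, $\LCJ(\R^d)\leq2\sqrt d/R+d^{-1/2}$. It remains to let
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Banach}]
Let $T\colon\R^d\to\X$ be linear with $\|T\|\leq1$, and let $e_1,\dots,e_d$ be
any orthonormal basis of $\R^d$. Build the list $J$ above in this basis. Its
image satisfies $\LVar(TJ)\leq\LVar(J)$ and $\Var(TJ)=R^d\sum_k\|Te_k\|$. Letting
$R\to\infty$ in~\eqref{Cube}, we get
\begin{equation}\label{Operator}
\LCJ(\X)\sum_{k=1}^d\|Te_k\|\leq\sqrt d.
\end{equation}

We choose $T$ and the basis by the volume argument of Dvoretzky and
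Rogers~\cite{DR}. Fix a $d$-dimensional real subspace of $\X$ with a basis. Among
the operators of norm at most one into this subspace, let $T$ maximize
$|\det T|$. If $\Pi$ is an orthogonal projection of rank $k$ in $\R^d$ and $t>0$,
then $T+tT\Pi$ has determinant $(1+t)^k\det T$ and norm at most $1+t\|T\Pi\|$. By
maximality, $(1+t)^k\leq(1+t\|T\Pi\|)^d$, and $t\to0$ yields $\|T\Pi\|\geq k/d$.
So every $k$-dimensional subspace of $\R^d$ contains a unit vector $e$ with
$\|Te\|\geq k/d$. Choose successively orthonormal vectors $e_d,\dots,e_1$ with
$\|Te_k\|\geq k/d$. Then~\eqref{Operator} gives $\LCJ(\X)\leq2d^{-1/2}$.

Since $d$ is arbitrary, $\LCJ(\X)=0$. Lemma~\ref{Similar} with $Sx=x/2$ shows
that $\X\notin\LCJs$.
\end{proof}

\begin{Rem}
The cube also gives the exact constant of any real normed space $\X$. Take any
$v_1,\dots,v_d\in\X$, and put $Te_j=v_j$ and $M=\max_\pm\|\sum_j\pm v_j\|$. If $f$
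is $1$-Lipschitz on $\X$, then $f\circ T$ is $M$-Lipschitz in the maximum norm,
so its mollifications $g$ satisfy $\sum_j|\partial_jg|\leq M$. The proof
of~\eqref{Cube} now gives $\LVar(TJ)\leq2MdR^{d-1}+MR^d$. This proves the
inequality $\leq$ in
\[
\LCJ(\X)=\inf_{d;\ v_1,\dots,v_d}
\frac{\max_\pm\|\sum_j\pm v_j\|}{\sum_j\|v_j\|},
\]
and the reverse inequality follows by testing lists with linear functionals. The
formula is Theorem~2 of~\cite{FJ} for the $1$-summing norm of the identity.
\end{Rem}

\section{Path switching method for bounding $\LCJ$}\label{S4}

Fix a positive integer $L$. A \emph{path} is a map $p\colon\{0,\dots,L\}\to\X$
with $\rho(p(t-1),p(t))\leq1$ for $t=1,\dots,L$. A \emph{dyadic interval} is an
interval $I=[j2^s,(j+1)2^s]\subset[0,L]$ with integers $j\geq0$ and $s\geq1$. Its
\emph{nodes} $a<m<b$ are its endpoints and its midpoint, and $|I|$ is its length.

\begin{Prop}\label{Switch}
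Let $\Gamma$ be a finite nonempty set of paths, and let $\II$ be a set of dyadic
intervals of total length $nL>0$. Suppose that each $I\in\II$ has a node $t_I$
and a permutation $p\mapsto p^I$ of $\Gamma$ such that, for every $p\in\Gamma$,
the paths $p$ and $p^I$ coincide at the other two nodes of $I$ and
\[
\rho\big(p(t_I),p^I(t_I)\big)\geq|I|/2.
\]
Then $\LCJ(\X)\leq4n^{-1/2}$.
\end{Prop}

\begin{proof}
Let $J$ be the list of the jumps $(p(t_I),p^I(t_I))$, indexed by $p\in\Gamma$ and
$I\in\II$. Then $\Var(J)\geq\#\Gamma\cdot nL/2$.

Let $f$ be $1$-Lipschitz. For $p\in\Gamma$, let $u_p\in\R^L$ be the vector of
increments $f(p(t))-f(p(t-1))$, so that $|u_p|^2\leq L$. Let $h_I\in\R^L$ be the
Haar vector equal to $-1$ on $(a,m]$, to $1$ on $(m,b]$, and to $0$ elsewhere.
These vectors are pairwise orthogonal and $|h_I|^2=|I|$. Hence, with suitable
signs,
\begin{equation}\label{Haar}
\sum_{I\in\II}|\langle u_p,h_I\rangle|
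=\Big\langle u_p,\sum_{I\in\II}\pm h_I\Big\rangle
\leq\sqrt L\,\sqrt{nL}=L\sqrt n.
\end{equation}
Now $\langle u_p,h_I\rangle=f(p(a))-2f(p(m))+f(p(b))$, and replacing $p$ with
$p^I$ changes only the term at $t_I$. Consequently,
\[
|f(p(t_I))-f(p^I(t_I))|\leq|\langle u_p,h_I\rangle|+|\langle u_{p^I},h_I\rangle|.
\]
Sum over $p$ and $I$. Since each map $p\mapsto p^I$ is a permutation,
\eqref{Haar} gives $\LVar(J)\leq2\,\#\Gamma\cdot L\sqrt n$. Apply
Lemma~\ref{Lists}.
\end{proof}

\begin{proof}[Proof of~\eqref{TreeBound}]
Put $n=\lfloor\log_2N\rfloor$ and $L=2^n$. Each binary word of length $L$ defines
the path whose value at $t$ is its prefix of length $t$. Let $\Gamma$ be the set
of these paths, and let $\II$ consist of all dyadic intervals; their total length
is $nL$. Define $p^I$ by flipping the $(m+1)$-st letter of the word. Then $p$ and
$p^I$ coincide at $a$ and $m$, and at $b$ they are $2(b-m)=|I|$ apart.
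Proposition~\ref{Switch} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LaaksoTh}]
Rescale $X_n$ so that the edges of $G_n$ have unit length. Let $\Gamma$ be the
set of oriented paths from $o$ to $o'$ in $G_n$; each has $L=4^n$ edges. Let
$\II$ consist of the dyadic intervals of lengths $4,4^2,\dots,4^n$; their total
length is $nL$.

Let $p\in\Gamma$ and $|I|=4^s$. Then $p(a)$ and $p(b)$ are the ends of an edge
$AD$ of $G_{n-s}$. In the notation of~\eqref{Gadget}, between these moments $p$
visits $B$, then one of $P^\pm$ at the moment $m$, then $C$. The parts of $G_n$
that replace $BP^+C$ and $BP^-C$ are two copies of the same graph. Define $p^I$
by moving the piece of $p$ between $B$ and $C$ to the other copy. This is an
involution of $\Gamma$. The paths $p$ and $p^I$ coincide at $a$ and $b$, and at
$m$ they are $\rho(P^+,P^-)=2\cdot4^{s-1}=|I|/2$ apart.

By Proposition~\ref{Switch}, $\LCJ(\Laakso)\leq\LCJ(X_n)\leq4n^{-1/2}$ for all
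$n$. Thus $\LCJ(\Laakso)=0$. Lemma~\ref{Similar}, with the similarity from
Subsection~\ref{sLaakso}, gives $\Laakso\notin\LCJs$.
\end{proof}

\section{Proof of Theorem~\ref{Ultra}}\label{S5}

For $n\in\Z$, partition $\X$ into \emph{$n$-clusters}: two points lie in the same
$n$-cluster if they are joined by a finite chain with steps shorter than $2^n$.

Let $J$ be a list of jumps; we may discard the jumps of length zero. For a jump
$(x,y)$ in $J$, choose $n$ with $c\rho(x,y)/2\leq2^n<c\rho(x,y)$. The set $A$
given by~\eqref{UD} for $r=2^n/c$ contains $x$ but not $y$, and no step shorter
than $2^n$ can leave it. So the $n$-cluster $C$ of $x$ does not contain $y$, and
the function $g=2^n\chi_C$ satisfies
\begin{equation}\label{Separate}
|g(x)-g(y)|=2^n\geq c\rho(x,y)/2.
\end{equation}
Let $\GG$ be the finite set of distinct functions obtained in this way. Put
$f=\sum_{g\in\GG}\eps_gg$, where the $\eps_g$ are independent uniformly
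distributed signs.

For any choice of signs, $f$ is $4$-Lipschitz. Indeed, take $z\neq w$ in $\X$. At
most two functions in $\GG$ of a given height $2^n$ distinguish $z$ from $w$, and
none does if $2^n>\rho(z,w)$. Hence
\[
|f(z)-f(w)|\leq2\sum_{2^n\leq\rho(z,w)}2^n\leq4\rho(z,w).
\]
On the other hand, averaging over the single sign $\eps_g$ shows that
$\E|f(x)-f(y)|\geq|g(x)-g(y)|$ for every $g\in\GG$. By~\eqref{Separate},
\[
4\LVar(J)\geq\E\sum_J|f(x)-f(y)|\geq\frac c2\Var(J),
\]
and Lemma~\ref{Lists} yields $\LCJ(\X)\geq c/8$.\qed

\begin{proof}[Proof of~\eqref{LeavesBound}]
Two leaves whose longest common prefix has length $k$ are $2(N-k)$ apart, so
$\rho(x,w)\leq\max\{\rho(x,z),\rho(z,w)\}$ on $\Leaves$. In particular,
$z\in B_r(x)$ and $w\notin B_r(x)$ imply $\rho(z,w)>r$. Thus~\eqref{UD} holds
with $A=B_r(x)$ and $c=1$, and Theorem~\ref{Ultra} applies.
\end{proof}

\end{document}
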